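\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Linear disjointness and difference equations over elliptic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
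Let $K$ be the field of elliptic functions attached to a commensurability class of lattices, and let $z\mapsto qz$ be any dilation that induces an automorphism of $K$ of infinite order. Consider the Laurent series that satisfy linear $q$-difference equations over $K$. We prove that they are linearly disjoint, over an explicit field of Weierstrass functions, from the field generated by all solutions of algebraic differential-difference equations whose multipliers are multiplicatively independent of $q$. In particular, non-exceptional solutions attached to any number of pairwise independent multipliers are algebraically independent, together with all their derivatives. This contains a theorem of de Shalit on two coprime integers, and the hypertranscendence theorem of de Shalit, Hardouin and Roques. When $|q|=1$, theta functions appear as new exceptions.
\end{abstract}

\keywords{Difference equations, elliptic functions, algebraic independence, linear disjointness}
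\subjclass[2020]{12H10, 14H52, 39A06}
\maketitle

\section{Introduction}

\subsection{Background: rational coefficients}

Solutions of difference equations in unrelated operators are expected to be unrelated. Over $\C(z)$ this has been studied for pairs of shifts, of dilations and of Mahler operators. Sch\"afke and Singer \cite{Sch-Si} proved by a uniform method that a series satisfying linear equations in two independent operators is rational. Adamczewski, Dreyfus, Hardouin and Wibmer \cite{A-D-H-W} showed that two irrational solutions, one for each operator, are algebraically independent, and \cite{A-D-H} treats the case where the second operator is a derivation. For Mahler functions with algebraic coefficients, Adamczewski and Faverjon \cite{A-F1,A-F2} handle any number of operators and obtain linear disjointness. Their proof goes through the transcendence of special values.

\subsection{Background: elliptic coefficients}

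Fix a lattice $\Lambda_0\subset\C$ and put $V=\Q\Lambda_0$. All our lattices lie in $V$. Write $K_\Lambda$ for the field of $\Lambda$-elliptic functions, and set
\[
K=\bigcup_\Lambda K_\Lambda\ \subset\ S=K[z,z^{-1},\zeta(z,\Lambda_0)]\ \subset\ F=\C((z)).
\]
For $\lambda\in\C^\times$ let $[\lambda]f(z)=f(\lambda z)$. This automorphism of $F$ preserves $K$ precisely when $\lambda$ belongs to
\[
k=\{\lambda\in\C\mid \lambda V\subset V\},
\]
which is $\Q$ or an imaginary quadratic field. \emph{Throughout the paper $q\in k^\times$ is not a root of unity, and $\phi=[q]$.} Let $\cL_q$ be the $K$-algebra of all $f\in F$ that satisfy a non-trivial linear homogeneous $\phi$-difference equation over $K$. Building on \cite{dS1,dS2}, de Shalit proved the following.

\begin{thm}[\cite{dS3}]\label{thm:dS}
Let $p,q\ge2$ be relatively prime integers. Let $f\in\cL_q$, and let $g\in F$ satisfy $g(p^nz)\in K(g(z),\dots,g(p^{n-1}z))$ for some $n$. If neither series lies in $S$, they are algebraically independent over $K$.
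\end{thm}

He deduced it from the algebraic independence of the series $f(p^iz)$, $i\ge0$. Later, de Shalit, Hardouin and Roques \cite{dS-H-R} proved that $\cL_q\cap\cD=S$ for integers $q\ge2$. Here $\cD\subset F$ is the field of differentially algebraic series.

\subsection{The main results}

\subsubsection{The ring $S_q$ and the field $\Omega_q$}

Put $\kappa=\pi/\mathrm{area}(\C/\Lambda_0)$. By Legendre's relation there is an $s_0\in\C$ for which $\xi(z)=\zeta(z,\Lambda_0)-s_0z$ satisfies
\begin{equation}\label{eq:xi}
\xi(z+\omega)=\xi(z)+\kappa\bar\omega\qquad(\omega\in\Lambda_0).
\end{equation}
Let $\vartheta(z)=e^{-s_0z^2/2}\sigma(z,\Lambda_0)$, with $\sigma$ the Weierstrass sigma function. Define
\[
S_q=\begin{cases}S&\text{if }|q|\ne1,\\ S[\vartheta(z/n)^{\pm1}\mid n\ge1]&\text{if }|q|=1,\end{cases}
\qquad E_q=\Quot(S_q).
\]
The second case occurs only with complex multiplication. In both cases $S_q\subset\cL_q\cap\cD$ (see \S\ref{sub:theta}).

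Call $g\in F$ \emph{transversal to $q$} if there are $d\ge0$ and $p_1,\dots,p_d\in\C^\times$, with $q,p_1,\dots,p_d$ multiplicatively independent, such that the family
\[
g^{(m)}(p_1^{a_1}\cdots p_d^{a_d}z)\qquad(m\ge0,\ a\in\Z^d)
\]
is algebraically dependent over $\cD$. The multipliers may vary with $g$. The elements of $\cD$ are transversal to $q$. So is any solution of a polynomial $p$-difference equation over $K$, if $p$ is a complex number multiplicatively independent of $q$. Let $\Omega_q\subset F$ be the differential field generated by \emph{all} the series transversal to $q$. It is stable under every $[\lambda]$.

\subsubsection{Statements}

\begin{thm}\label{thm:A}
The algebra $E_q\cL_q$ and the field $\Omega_q$ are linearly disjoint over $E_q$, and $\cL_q\cap\Omega_q=S_q$.
\end{thm}

For a single series we prove the following.

\begin{thm}\label{thm:B}
Let $f\in\cL_q$, $f\notin S_q$. Let $\lambda_1,\dots,\lambda_s\in\C^\times$ be such that $\lambda_i/\lambda_j$ and $q$ are multiplicatively independent whenever $i\neq j$. Then the series
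\[
f^{(m)}(\lambda_iz)\qquad(m\ge0,\ 1\le i\le s)
\]
are algebraically independent over $\Omega_q$.
\end{thm}

\begin{cor}\label{cor:main}
(i) Let $f\in\cL_q$, $f\notin S_q$. Let each of $p_1,\dots,p_r\in\C^\times$ be multiplicatively independent of $q$, and let $g_i\in F$ satisfy a non-trivial polynomial $p_i$-difference equation over $K$. Then $f$ is transcendental over $K(g_1,\dots,g_r)$.

(ii) Let $q_1,\dots,q_r\in k^\times$ be pairwise multiplicatively independent, $r\ge 2$, and let $f_i\in\cL_{q_i}\setminus S_{q_i}$. Then the $f_i$ and all their derivatives are algebraically independent over $\cD$. If no $q_i$ has modulus $1$, the algebras $\Quot(S)\cL_{q_i}$ are linearly disjoint over $\Quot(S)$.
\end{cor}

This is immediate, since $g_i\in\Omega_q$ in (i), and $\cL_{q_j}\subset\Omega_{q_i}$ for $j\ne i$ in (ii). Theorem \ref{thm:dS} is a special case of (i) with $r=1$, because its $g$ is transcendental over $K$ by Lemma \ref{lem:K}(i) below.

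\begin{rem*}
(i) Multiplicative independence is necessary. If $p$ and $q$ are dependent, every $f\in\cL_q$ satisfies a linear $p$-difference equation over $K$. Moreover $\cL_q\ne S_q$. To see this, take $z_0\notin V$ and solve $\phi f-f=\wp(z-z_0)-\wp(z_0)$ in $F$. An element of $S_q$ has poles in finitely many classes modulo $V$. So if $f$ were in $S_q$, then $\phi f-f$ would have poles in none, or in at least two, of the classes $q^jz_0+V$.

(ii) The theta functions cannot be omitted. For $\Lambda_0=\Z[i]$, the function $\sigma(z,\Lambda_0)\notin S$ satisfies first order equations over $K$ for both of the independent multipliers $(3+4i)/5$ and $(5+12i)/13$.

(iii) The equation for $f$ has to be linear, as $f=g=e^z$ shows. We do not determine the exceptions that arise when both equations are non-linear.
\end{rem*}

\subsubsection{The growth theorem}

For a differential subfield $L\subset F$ and a subset $u\subset F$, let $\rk_L(u)$ be the differential transcendence degree over $L$ of the differential field generated by $L$ and $u$. We write $\rk$ for $\rk_\C=\rk_\cD$. It is subadditive and invariant under dilations. For $\Phi\subset\C^\times$ put $[\Phi]u=\bigcup_{\lambda\in\Phi}[\lambda]u$. A finite set $u$ is called \emph{expansive} if there is an $\eta>0$ such that
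\begin{equation}\label{eq:exp}
\rk([\Phi]u)\ge\eta\,|\Phi|
\end{equation}
for every finite $\Phi\subset\C^\times$ whose elements are distinct modulo $q^\Z$. Theorems \ref{thm:A} and \ref{thm:B} will both be deduced from the next result.

\begin{thm}\label{thm:C}
Let $y={}^t(y_1,\dots,y_n)\in F^n$ have coordinates linearly independent over $K$, and satisfy $\phi y=Ay$ with $A\in GL_n(K)$. Put $u=\{y_a/y_1\mid 1\le a\le n\}$. Assume either that $u\not\subset E_q$, or that $y_1=1$ and $u\not\subset S_q$. Then $u$ is expansive.
\end{thm}

Following \cite{dS2}, we attach to $A$ a matrix-valued divisor. When it is periodic it defines a vector bundle, and Atiyah's classification applies, again as in \cite{dS2}. The main new step concerns the non-periodic case. Working with adelic points of the elliptic curve, we find two close points at which the divisor of $A$ takes different values, while the divisors of its other dilates do not. These points produce an element of the Lie algebra of a difference Galois group, whose poles rule out any differential relation.

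Derivatives are treated by prolonging the system, a device familiar from \cite{H-S}. Only classical Picard--Vessiot theory is needed, and the theorems of \cite{dS1,dS2,dS3,dS-H-R} are not used.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects facts on the ground field and on Galois groups. Section \ref{sec:div} studies the divisor of a system and divides the proof of Theorem \ref{thm:C} into two cases. Section \ref{sec:wild} settles the principal one. The other occurs only for $|q|=1$ and is the subject of Section \ref{sec:circle}, which a reader interested in $|q|\neq1$ may skip. The main theorems are proved in Section \ref{sec:main}.

\section{The ground field and Picard--Vessiot theory}\label{sec:prelim}

Replacing $q$ by a non-zero power changes none of $\cL_q$, $S_q$, $\Omega_q$, and can only strengthen the conclusion of Theorem \ref{thm:C}. Let $\cO$ be the ring of integers of $k$. Its units are roots of unity, so after inverting $q$ if necessary we can \emph{fix a prime $\fp$ of $\cO$ with $\ord_\fp q>0$.}

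\subsection{Theta functions}\label{sub:theta}

For $r\in\Q$ and $\omega\in V$ define an operator on meromorphic functions by
\[
W^r_\omega v(z)=e^{-r\kappa\bar\omega(z+\omega/2)}v(z+\omega).
\]
Let $\Theta_r$ be the space of those $v$ that are fixed by $W_\omega^r$ for all $\omega$ in some lattice. The transformation law of the sigma function gives $\vartheta\in\Theta_1$, hence $\vartheta(z/n)^{mn}\in\Theta_{m/n}$. Each $\Theta_r$ is therefore a line over $\Theta_0=K$. For $\lambda\in k^\times$ we have
\[
\Theta_r\Theta_{r'}=\Theta_{r+r'},\qquad[\lambda]\Theta_r=\Theta_{|\lambda|^2r},\qquad[\lambda]\xi-\bar\lambda\xi\in K,
\]
and $v'/v-r\xi\in K$ for $0\ne v\in\Theta_r$. It follows that $S_q\subset\cL_q\cap\cD$.

As $\omega$ runs through a lattice, the points $(\omega,\bar\omega)$ are Zariski dense in $\C^2$. So by (\ref{eq:xi}), $z$ and $\xi$ are algebraically independent over $K$. Put
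\[
M_r=\Theta_r[z^{\pm1},\xi],\qquad S^+=\C[z^{\pm1}]+\sum_{r>0}M_r.
\]
If $|q|=1$ then $S_q=\sum_{r\in\Q}M_r$, and $S^+$ is a subring of it.

\begin{lem}\label{lem:entire}
An entire function $v\in\Theta_r[\xi]$ is zero if $r<0$, and constant if $r=0$.
\end{lem}

\begin{proof}
For $\omega$ in a small lattice, $W_\omega^rv$ is a polynomial in $\bar\omega$. By interpolation its coefficients are entire functions of $z$. Bounding them on a period parallelogram gives $|v(z)|\ll(1+|z|)^Ne^{r\kappa|z|^2/2}$ for some $N$. If $r<0$ then $v=0$. If $r=0$ then $v\in\C[z]\cap K[\xi]=\C$.
\end{proof}

\subsection{The points of $K$}

Consider the $k$-vector spaces
\[
X=\varprojlim\C/\Lambda\ \supset\ \widehat V=\varprojlim V/\Lambda,\qquad X/\widehat V=\C/V .
\]
The space $\widehat V$ is the restricted product of the completions $V_\fl$ of $V$ at the primes $\fl$ of $\cO$. Let $\widehat\Lambda$ be the kernel of $X\to\C/\Lambda$. If $\Lambda$ is $\cO$-stable then $\widehat\Lambda=\prod_\fl\Lambda_\fl$. For $a\in K_\Lambda$ and $x\in X$, we denote by $a(x+t)\in\C((t))$ the Laurent expansion of $a$ at the image of $x$ in $\C/\Lambda$. The set
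\[
X^*=X\setminus\{x\in\widehat V\mid x_\fp=0\}
\]
is stable under $k^\times$ and meets every coset of every $\widehat\Lambda$.

\begin{lem}\label{lem:escape}
If $Z$ is a finite union of cosets of $\widehat\Lambda$ and $x\in X^*$, then $q^{-\nu}x\notin Z$ for all large $\nu$.
\end{lem}

\begin{proof}
If $x\notin\widehat V$, the points $q^{-\nu}x$ are distinct modulo $\widehat V$. If $x\in\widehat V$, then $q^{-\nu}x_\fp\to\infty$, whereas $Z\cap\widehat V$ is compact.
\end{proof}

For integers $q$, part (i) of the next lemma is in \cite{dS3}.

\begin{lem}\label{lem:K}
(i) If $L/K$ is a finite extension and $\phi$ extends to an automorphism of $L$, then $L=K$.

(ii) Let $L\supset\C$ be a field with a $\C$-automorphism $\phi$. Then every $\phi$-invariant element of $\Quot(L\otimes_\C K)$ lies in $L$.
\end{lem}

\begin{proof}
(i) Write $L=L_\Lambda\otimes_{K_\Lambda}K$. Let $Z$ be the set of $x\in X$ for which the algebra $L\otimes_K\C((t))$, formed by expanding at $x$, is not split. This is the preimage of the branch locus of $L_\Lambda/K_\Lambda$, and $qZ=Z$ because $\phi$ extends to $L$. By Lemma \ref{lem:escape}, $Z$ is empty. So $L_\Lambda$ is unramified, hence embeds in $K$ over $K_\Lambda$. As $L$ is a field, $L=K$.

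(ii) Such an element is a rational function on some curve $\C/\Lambda$, with scalars extended to $L$. The group of its periods in $V$ contains $\Lambda$ and is stable under $q^{\pm1}$. So it is infinite modulo $\Lambda$, and the function is constant.
\end{proof}

\subsection{Adjoining dilates of $K$}\label{sub:KK}

Let $\mu_1,\dots,\mu_s\in\C^\times$, and let $1,\beta_1,\dots,\beta_d$ be a $k$-basis of $k+\sum k\mu_j$. Let $K'\subset F$ be the compositum over $\C$ of the fields $[\beta_i]K$, and put $\KK=KK'$.

The line $z\mapsto(z,\beta_1z,\dots,\beta_dz)$ is Zariski dense in $(\C/\Lambda)^{d+1}$. Otherwise it would be killed by a non-zero homomorphism to $\C/\Lambda$, giving a $k$-linear relation among $1,\beta_1,\dots,\beta_d$. Restriction to this line therefore identifies $\KK$ with the field of meromorphic functions of $(z_0,\dots,z_d)$ that are periodic under some $\Lambda^{d+1}$. In particular $\KK=\Quot(K\otimes_\C K')$.

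If $\mu=a_0+\sum a_i\beta_i\neq0$ with $a_i\in k$, put $l_\mu=\sum_{i=0}^d a_iz_i$. For $a\in K$, the series $[\mu]a$ corresponds to $a\circ l_\mu$. Thus $\KK$ contains the fields $[\mu_j]K$. It is stable under $\phi^{\pm1}$ and $d/dz$.

For $x\in X$, expansion at $z_0=x+t$ is a $K'$-linear embedding $\iota_x:\KK\to K'((t))$. Let $\phi$ act on $K'((t))$ through $K'$ and $t\mapsto qt$. Then:
\begin{itemize}
\item $\iota_x\circ\phi=\phi\circ\iota_{qx}$.
\item On $\KK_\Lambda=K_\Lambda K'$, the map $\iota_x$ depends only on $x$ modulo $\widehat\Lambda$.
\item If $\mu\notin k$ then $\iota_x([\mu]K)\subset K'[[t]]$, since $l_\mu$ is non-constant on each hyperplane $z_0=\mathrm{const}$.
\end{itemize}

\subsection{Picard--Vessiot rings}

Let $L$ be a field with an automorphism $\phi$ and constants $L^\phi=\C$, and let $A\in GL_n(L)$. A Picard--Vessiot (PV) ring for $A$ is a $\phi$-simple ring $R=L[U,\det U^{-1}]$ with $\phi U=AU$. We use the following facts; see \cite[Ch.~1]{vdP-S} and \cite[\S2]{O-W}.
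\begin{enumerate}
\item[(PV1)] $R$ exists, is unique up to isomorphism, has constants $\C$, and $\phi$ is bijective on it. If $A\in\cG(L)$ for a closed subgroup $\cG\subset GL_{n,\C}$, one may take $U\in\cG(R)$. After iterating the system, so that $\phi$ is replaced by a suitable power, the PV ring is a domain.
\item[(PV2)] The Galois group $G\subset GL_{n}(\C)$ acts by $U\mapsto U\sigma$, and $\operatorname{Spec}R$ is a $G$-torsor over $L$. If $\mathcal V\subset\C^n$ is a $G$-stable subspace, the $R$-span of $U\mathcal V$ is defined over $L$. The group $G$ maps onto the Galois group of any PV subring. It is connected if $R$ is a domain and $L$ is algebraically closed in $\Quot(R)$.
\item[(PV3)] If $U$ is an invertible solution matrix with entries in a $\phi$-simple $L$-algebra whose constants are $\C$, then $L[U,\det U^{-1}]$ is a PV ring.
\end{enumerate}

\begin{lem}\label{lem:orbit}
Let $y$ and $A$ be as in Theorem \ref{thm:C}, and suppose that the PV ring of $A$ over $K$ is a domain. Let $U$ be an invertible solution matrix for $A$ in some PV ring over $F$, and let $\KK$ be as in \S\ref{sub:KK}. Then the Galois group $G$ of $\KK[U,\det U^{-1}]$ over $\KK$ is connected, and the $G$-orbit of the constant vector $c=U^{-1}y$ spans $\C^n$.
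\end{lem}

\begin{proof}
Let $G_K\supset G$ be the Galois group over $K$, and let $L$ be the fraction field of the PV ring over $K$. By Lemma \ref{lem:K}(i), $K$ is algebraically closed in $L$, so $G_K$ is connected. If $c$ lay in a proper $G_K$-stable subspace, (PV2) would give a $K$-linear relation among the $y_a$.

It remains to see that $G=G_K$. Applying Lemma \ref{lem:K}(ii) $d$ times shows that $\Quot(L\otimes_\C K')$ has constants $\C$. By (PV3) it is the fraction field of a PV ring over $\KK$. Its transcendence degree over $\KK$ is $\dim G_K$, so $\dim G=\dim G_K$.
\end{proof}

\subsection{Separated sets}

Given a finite $\Sigma\subset\C^\times$, call a set \emph{$\Sigma$-separated} if no quotient of two distinct elements of it lies in $\Sigma q^\Z$.

\begin{lem}\label{lem:sep}
If $\rk([\Phi]u)\ge|\Phi|$ for every finite $\Sigma$-separated $\Phi$, then $u$ is expansive.
\end{lem}

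\begin{proof}
In a set of $N$ elements distinct modulo $q^\Z$, each element conflicts with at most $2|\Sigma|$ others. So there is a $\Sigma$-separated subset with at least $N/(2|\Sigma|+1)$ elements.
\end{proof}

\section{The divisor of a difference system}\label{sec:div}

\subsection{Periodic and wild systems}

Let $A\in GL_n(K_\Lambda)$, where $\Lambda$ is a fixed $\cO$-stable lattice. Let $Z$ be the set of $x\in X$ with $A(x+t)\notin GL_n(\C[[t]])$, a finite union of cosets of $\widehat\Lambda$. Put
\[
A_\nu(z)=A(z/q)A(z/q^2)\cdots A(z/q^\nu).
\]
By Lemma \ref{lem:escape}, for $x\in X^*$ the coset
\begin{equation}\label{eq:D}
D(x)=A_\nu(x+t)\,GL_n(\C[[t]])\ \in\ GL_n(\C((t)))/GL_n(\C[[t]])
\end{equation}
does not depend on $\nu$ once $\nu$ is large. We call $D$ the \emph{divisor} of $A$. It satisfies
\begin{equation}\label{eq:rec}
D(qx)\big|_{t\mapsto qt}=A(x+t)\,D(x).
\end{equation}

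Two points $x,x'\in X^*$ are \emph{neighbours} if $x'-x\in\Lambda_\fp$, viewed as a subgroup of $\widehat\Lambda$. For neighbours and large $\nu$, write
\begin{equation}\label{eq:smith}
A_\nu(x+t)^{-1}A_\nu(x'+t)=B_1(t)\operatorname{diag}(t^{m_1},\dots,t^{m_n})B_2(t),
\end{equation}
with $B_1,B_2\in GL_n(\C[[t]])$ and $m_1\ge\dots\ge m_n$. The vector $\mathbf m(x,x')=(m_a)$ is well defined, and vanishes exactly when $D(x)=D(x')$. The points $qx,qx'$ are again neighbours. Since $A(x+t)=A(x'+t)$, formula (\ref{eq:rec}) gives
\begin{equation}\label{eq:m}
\mathbf m(qx,qx')=\mathbf m(x,x').
\end{equation}
We call $A$ \emph{periodic} if $\mathbf m=0$ for all neighbours, and \emph{wild} if $m_1\ne m_n$ for some neighbours.

\subsection{A periodicity theorem}

\begin{prop}\label{prop:per}
If $A$ is periodic then $A=\phi(P)TP^{-1}$, where $P\in GL_n(S_q)$ and $T$ is upper triangular with constant diagonal. If $|q|\ne1$ then $T$ is constant. If $|q|=1$ its entries lie in $S^+$.
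\end{prop}

\begin{proof}
\emph{Step 1: points of $\widehat V$.} A single $\nu$ serves in (\ref{eq:D}) for all $x\in\widehat V$ with $x_\fp\notin\fp\Lambda_\fp$. Fix $\omega\in\Lambda_\fp\setminus\fp\Lambda_\fp$. If $0\ne x_\fp\in\fp\Lambda_\fp$, then $D(x)=D(x+\omega)$ is represented by $A_\nu(x+\omega+t)$, with the same $\nu$. These two formulas extend $D$ to all of $\widehat V$. They show that it comes from a finitely supported function on $V/\Lambda'$, for some lattice $\Lambda'$.

\emph{Step 2: the other points.} Let $\bar x\neq0$ be a class in $X/\widehat V$, and let $\bar Z$ be the finite image of $Z$ there. A single $\nu$ serves in (\ref{eq:D}) for the whole class. So on this class too, $D$ is periodic under a lattice and has finite support modulo it.

We claim that $D$ is trivial on all but finitely many classes. It is trivial on $\bar x$ if $q^{-i}\bar x\notin\bar Z$ for all $i\ge1$. Suppose next that $q^j\bar x\notin\bar Z$ for all $j\ge0$. Then, for $x$ in the class, $D(q^jx)$ is trivial if and only if $D(x)$ is. For any $\omega\in V_\fp$ the points $q^jx$ and $q^j(x+\omega)$ are neighbours when $j$ is large. The support of $D$ in the class is therefore invariant under $V_\fp$. Being finite modulo a lattice, it is empty. In the remaining case $q^{-i}\bar x$ and $q^j\bar x$ both lie in $\bar Z$. These two elements determine $i+j$, which leaves finitely many possibilities for $\bar x$.

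Thus $D$ comes from a finitely supported function on some $\C/\Lambda'$, and by periodicity (\ref{eq:rec}) holds on all of $X$.

\emph{Step 3: the vector bundle.} The local conditions $v(x+t)\in D(x)\C[[t]]^n$ on $v\in K_{\Lambda'}^n$ define a vector bundle $\mathcal E$ on $\C/\Lambda'$. By (\ref{eq:rec}), $A$ gives an isomorphism between $\mathcal E$ and its pull-back under $z\mapsto qz$, on a suitable isogenous cover.

Indecomposable bundles on an elliptic curve are semistable. Isogenies preserve semistability and multiply slopes by their degree. Shrinking $\Lambda'$, we may thus assume that all the indecomposable summands of $\mathcal E$ have integral slope. By Atiyah's classification \cite{At},
\[
\mathcal E\simeq\bigoplus_i\mathcal N_i\otimes\mathcal F_{n_i},
\]
with line bundles $\mathcal N_i$ that are unique up to order. Here $\mathcal F_m$ is the unique indecomposable bundle of rank $m$ that is an iterated extension of trivial line bundles. A pull-back of $\mathcal F_m$ is a sum of bundles of the same kind. Hence $q$ permutes the classes of the $\mathcal N_i$ in
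\[
\varinjlim\operatorname{Pic}(\C/\Lambda)=\Q\oplus\bigl(\operatorname{Pic}^0(\C/\Lambda_0)\otimes\Q\bigr),
\]
where $r\in\Q$ stands for the line bundle whose meromorphic sections form $\Theta_r$. On the first summand $q$ acts by $|q|^2$. The second is a $k$-vector space under pull-back, so $q$ has no non-zero periodic point in it. The class of $\mathcal N_i$ is therefore some $r_i\in\Q$, and $r_i=0$ if $|q|\ne1$. Order the summands so that $r_1\ge r_2\ge\cdots$, and shrink $\Lambda'$ until $\mathcal N_i$ is the line bundle attached to $r_i$.

\emph{Step 4: a frame.} Let $\xi_1\in\C\xi+K$ be the analogue of $\xi$ for $\Lambda'$, and let $J_m$ be the nilpotent Jordan block of size $m$. As in \cite{dS2}, the columns of $\exp(\xi_1J_m)$ form a frame of $\mathcal F_m$ over $\C$. Indeed, the bundle they define is an iterated extension of trivial line bundles. It has only a one-dimensional space of sections, because no elliptic function has just one simple pole. So it is indecomposable.

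Choose $0\ne\vartheta_i\in\Theta_{r_i}$. Then for some $P_0\in GL_n(K)$ the matrix
\[
P=P_0\cdot\bigoplus_i\vartheta_i^{-1}\exp(\xi_1J_{n_i})\in GL_n(S_q)
\]
represents $D$ at every point of $\C$. By (\ref{eq:rec}), $T=\phi(P)^{-1}AP$ is entire. Its $(i,j)$ block has entries in $\Theta_{r_i-r_j}[\xi]$. By Lemma \ref{lem:entire} this block vanishes if $r_i<r_j$ and is constant if $r_i=r_j$. A constant change of basis among the summands with equal $r_i$ makes $T$ triangular.
\end{proof}

\begin{cor}\label{cor:dich}
Under the hypotheses of Theorem \ref{thm:C}, one of the following holds.

(a) $A$ is wild.

(b) $|q|=1$, and $E_q(u)$ contains an $f\notin S^+$ such that $(\phi-c)f\in S^+$ for some $c\in\C^\times$.
\end{cor}

\begin{proof}
Suppose that $A$ is not wild, so that the values of $D$ at neighbours differ by a scalar power of $t$.

Assume first that $y_1=1$ and $u\not\subset S_q$. The first row of $A$, and of every $A_\nu$, is $(1,0,\dots,0)$. The power of $t$ is therefore trivial, and $A$ is periodic. With $P,T$ as in Proposition \ref{prop:per}, the vector $w=P^{-1}y$ satisfies $\phi w=Tw$.

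Assume next that $u\not\subset E_q$. The matrix $\det(A)^{-1}A^{\otimes n}$ is periodic, since this representation of $GL_n$ kills the scalars. Let $P,T$ be attached to it. Let $w$ be the multiple of $P^{-1}y^{\otimes n}$ whose last non-zero coordinate is $1$. Then $\phi w=aTw$ with $a\in F^\times$, and that coordinate shows that $a$ is constant.

In both cases the coordinates of $w$ lie in $E_q(u)$, but not all of them lie in $S_q$. A solution in $F$ of a constant system is a vector of Laurent polynomials. So $|q|=1$, and the last coordinate of $w$ outside $S^+$ is the required $f$.
\end{proof}

\subsection{Isolating one dilate}

Define a homomorphism $h:k^\times\to\mathbb R$, vanishing at $q$, by
\begin{equation}\label{eq:h}
h(\mu)=\log|\mu|-\frac{\ord_\fp\mu}{\ord_\fp q}\log|q| .
\end{equation}

\begin{lem}\label{lem:iso}
Let $A$ be wild. There are neighbours $x,x'$ with $m_1\ne m_n$, and a finite set $\Sigma\subset k^\times$, with the following property. If $\mu\in k^\times\setminus\Sigma q^\Z$ and $h(\mu)\le0$, then
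\[
D(q^j\mu x)=D(q^j\mu x')\quad\text{for all large }j.
\]
\end{lem}

\begin{proof}
Start with any neighbours for which $m_1\ne m_n$. If $x\notin\widehat V$, let $\Sigma$ be the finite set of $\mu$ with $\mu x\in Z+\widehat V$. For $\mu\notin\Sigma q^\Z$ the $q$-orbits of $\mu x$ and $\mu x'$ avoid $Z$, so both sides are trivial.

Suppose $x\in\widehat V$. The integer $\nu$ needed in (\ref{eq:D}) depends only on the $\fp$-component of the point. Choose one that serves for $x$ and $x'$, and an $\cO$-stable lattice $\Lambda'$ of periods of $A_\nu$. Adding to both points the same element of $\prod_{\fl\ne\fp}\Lambda'_\fl$ changes neither $D(x)$ nor $D(x')$. So we may assume that
\[
x_\fl=x'_\fl\notin\fl\Lambda'_\fl\qquad\text{for all }\fl\ne\fp .
\]
Since $Z\cap\widehat V$ is compact and $x_\fp,x'_\fp\neq0$, the set
\[
I=\{\mu\in k^\times\mid \mu x\in Z\text{ or }\mu x'\in Z\}
\]
is then contained in a fractional ideal. Put
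\[
\Sigma=\{\mu\in I\mid\ord_\fp\mu<0,\ h(\mu)\le0\}.
\]
On $\Sigma$ the valuation $\ord_\fp$ is bounded, hence so is $|\mu|$. A fractional ideal is discrete in $\C$, so $\Sigma$ is finite.

Let $\mu$ be as in the statement. Multiplying it by a power of $q$, we may assume $0\le\ord_\fp\mu<\ord_\fp q$. Then $\mu x$ and $\mu x'$ are neighbours. For $i\ge1$ the number $q^{-i}\mu$ is not in $I$, since otherwise it would be in $\Sigma$. Hence $D(\mu x)$ and $D(\mu x')$ are both trivial, and (\ref{eq:m}) finishes the proof.
\end{proof}

\section{Wild systems}\label{sec:wild}

\begin{prop}\label{prop:wild}
Let $y,A,u$ be as in Theorem \ref{thm:C}. If $A$ is wild and its PV ring over $K$ is a domain, then $u$ is expansive.
\end{prop}

Take $x,x',\Sigma$ from Lemma \ref{lem:iso} and put $\mathbf m=\mathbf m(x,x')$. Since $\mathbb R$ is divisible, we can extend $h$ to a homomorphism $\C^\times\to\mathbb R$. We shall prove the following statement.

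\medskip
\noindent$(*)$ \emph{Let $\mu_1,\dots,\mu_s\in\C^\times\setminus\Sigma q^\Z$ satisfy $h(\mu_j)\le0$, where $s\ge0$. Let $Y$ be the differential field generated over $\C$ by the coordinates of the $y(\mu_jz)$. Then $\rk_Y(u)\ge1$.}
\medskip

This suffices. List the elements of a $\Sigma$-separated set $\Phi$ in non-decreasing order of $h$. By $(*)$ and a dilation, each $[\lambda]u$ raises the rank of the preceding ones by at least $1$. Lemma \ref{lem:sep} then applies.

Assume that $(*)$ fails, and write $u_a=y_a/y_1$. Every $u_a$ is then differentially algebraic over $Y$. So for some $N\ge2$, all the derivatives of the $u_a$ lie in the field generated over $Y$ by their derivatives of order $<N$. Put
\[
N'=2(N+\max_a|m_a|).
\]
Choose $\ell\ge N'$ so large that the following holds.

\medskip
\noindent$(**)$ \emph{The derivatives of order $\le N'$ of the $u_a$ are rational functions, over $\C$, of their derivatives of order $<N$ and of the derivatives of order $\le\ell$ of the $y_a(\mu_jz)$, $1\le j\le s$.}

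\subsection{The system of jets}

Let $\C_\ell=\C[\epsilon]/(\epsilon^{\ell+1})$, and let $\Delta(a)$ be the operator $\epsilon\mapsto a\epsilon$ on $\C_\ell^n$. Consider the algebraic group of $\C$-linear automorphisms of $\C_\ell^n$
\[
\cG=\{g\Delta(a)\mid g\in GL_n(\C_\ell),\ a\in\C^\times\},\qquad\Lie\cG=\mathfrak{gl}_n(\C_\ell)\oplus\C\,\epsilon\partial_\epsilon .
\]
Reduction modulo $\epsilon$ maps it onto $GL_n$. For $2\le m\le\ell+1$, let $\cG_m$ be the closed normal subgroup of those $g\in GL_n(\C_\ell)$ that are scalar matrices modulo $\epsilon^m$.

Put $\mu_0=1$ and let $\KK$ be as in \S\ref{sub:KK}. By Taylor expansion in $\epsilon$, define for $0\le j\le s$
\[
\tilde y_j=y(\mu_j(z+\epsilon))\in F\otimes\C_\ell^n,\qquad\tilde A_j=\Delta(q^{-1})A(\mu_j(z+\epsilon))\in\cG(\KK).
\]
With $\phi$ acting trivially on $\epsilon$, we have $\phi\tilde y_j=\tilde A_j\tilde y_j$ and
\begin{equation}\label{eq:iter}
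\phi^{-1}(\tilde A_j)\cdots\phi^{-\nu}(\tilde A_j)=A_\nu(\mu_j(z+\epsilon))\,\Delta(q^{-\nu}).
\end{equation}

Take a PV ring over $F$ for $(\tilde A_0,\dots,\tilde A_s)$, with solution matrix $\mathbf U=(\tilde U_0,\dots,\tilde U_s)$ in $\cG^{s+1}$. Then $\tilde y_j=\tilde U_j\tilde c_j$ with $\tilde c_j\in\C_\ell^n$. By (PV3), $R=\KK[\mathbf U,\det\mathbf U^{-1}]$ is a PV ring over $\KK$. Let $H\subset\cG^{s+1}$ be its Galois group.

Let $U$ and $c$ be the reductions of $\tilde U_0$ and $\tilde c_0$ modulo $\epsilon$. Then $y=Uc$, and $H$ maps onto the group $G$ of Lemma \ref{lem:orbit}. Non-zero elements of $R\cap F$ are not zero divisors in $R$. So all the series mentioned in $(**)$ lie in the total ring of fractions of $R$, on which $H$ acts.

\subsection{A constraint on the Galois group}

Consider the normal subgroups
\[
H_m=\{\sigma\in H\mid\sigma_0\in\cG_m,\ \sigma_1=\dots=\sigma_s=1\}.
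\]

\begin{lem}\label{lem:H}
$H_N=H_{N'+1}$.
\end{lem}

\begin{proof}
Let $N\le m\le N'$ and $\sigma\in H_m$. Write $\sigma_0\equiv\alpha(\epsilon)(1+\epsilon^mB)$ modulo $\epsilon^{m+1}$, with $\alpha\in\C_\ell^\times$ and $B\in\mathfrak{gl}_n(\C)$. We must show that $B$ is scalar. If $\tilde U_0=g\Delta(v)$ with $v\in R^\times$, then
\[
\sigma(\tilde y_0)=\tilde U_0\sigma_0\tilde c_0\equiv\alpha(v\epsilon)\,(\tilde y_0+\epsilon^mv^mUBc)\pmod{\epsilon^{m+1}}.
\]
Dividing by the first coordinate, we see that $\sigma$ fixes the derivatives of the $u_a$ of order $<m$. It also fixes $\tilde y_1,\dots,\tilde y_s$. By $(**)$ it fixes the $u_a^{(m)}$ as well. The displayed congruence now shows that $UBc$ is proportional to $y=Uc$. So $c$ is an eigenvector of $B$.

The same applies to the conjugates of $\sigma$ in $H$. They replace $B$ by non-zero multiples of its $G$-conjugates. Hence every point of the orbit $Gc$ is an eigenvector of $B$. By Lemma \ref{lem:orbit} this orbit is irreducible, so it lies in one eigenspace, and it spans $\C^n$. Thus $B$ is scalar.
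\end{proof}

The two groups in the lemma have the same Lie algebra. This has the following consequence.

\medskip
\noindent$(\dagger)$ \emph{For $\Xi=(\Xi_0,\dots,\Xi_s)\in\Lie H$, the image of $\Xi_0$ in $\Lie(\cG/\cG_{N'+1})$ is a $\C$-linear function of $\Xi_1,\dots,\Xi_s$ and of the image of $\Xi_0$ in $\Lie(\cG/\cG_N)$.}

\subsection{A loop in the Galois group}

Let $C$ be an algebraic closure of $K'$, and extend $\phi$ to $C$, and so to $C((t))$. Elements of $\cG(C[[t]])$ will be called \emph{integral}.

\begin{lem}\label{lem:loop}
There is a $\gamma\in H(C((t)))$ such that $\gamma_1,\dots,\gamma_s$ are integral and
\[
\gamma_0=g_1\tau g_2,\qquad\tau=\operatorname{diag}\bigl((t+\epsilon)^{m_1},\dots,(t+\epsilon)^{m_n}\bigr),
\]
with $g_1,g_2$ integral.
\end{lem}

\begin{proof}
The torsor $\operatorname{Spec}R$ is a smooth non-empty closed subscheme of $\cG^{s+1}_\KK$. It is defined over some $\KK_{\Lambda'}$, which is the function field of the curve $\C/\Lambda'$ over $K'$. Over a dense open subset of this curve it extends to a smooth closed subscheme of $\cG^{s+1}$ with non-empty fibres. We apply Hensel's lemma. For every $x_0\in X$ outside finitely many cosets of $\widehat{\Lambda'}$, it extends $\iota_{x_0}$ to a homomorphism $\iota_0:R\to C((t))$ for which all the $\iota_0(\tilde U_j)$ are integral.

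Replace $(x,x')$ by $(q^ix,q^ix')$ with $i$ large. By (\ref{eq:m}) this does not change $\mathbf m$. We now have $x'-x\in\widehat{\Lambda'}$. By Lemma \ref{lem:iso} we also have $D(\mu_jx)=D(\mu_jx')$ for each $j\ge1$ with $\mu_j\in k$.

For large $\nu$, Lemma \ref{lem:escape} allows us to take $x_0=q^{-\nu}x$ above. Then $\iota=\phi^{-\nu}\circ\iota_0\circ\phi^\nu$ extends $\iota_x$, and (\ref{eq:iter}) gives
\[
\iota(\tilde U_j)\in\iota_x\bigl(A_\nu(\mu_j(z+\epsilon))\bigr)\,\cG(C[[t]]).
\]
Construct $\iota'$ from $x'$ in the same way. The maps $\iota$ and $\iota'$ agree on $\KK_{\Lambda'}$, so $\iota(\mathbf U)$ and $\iota'(\mathbf U)$ are points of the same $H$-torsor over $C((t))$. Therefore
\[
\gamma=\iota(\mathbf U)^{-1}\iota'(\mathbf U)\in H(C((t))).
\]

If $\mu_j\notin k$, both factors of $\gamma_j$ are integral, by the last property in \S\ref{sub:KK}. If $\mu_j\in k$ then, up to integral factors on both sides, $\gamma_j$ is obtained from $A_\nu(\mu_jx+t)^{-1}A_\nu(\mu_jx'+t)$ by substituting $\mu_j(t+\epsilon)$ for $t$. For $j\ge1$ this matrix lies in $GL_n(\C[[t]])$. For $j=0$ it is given by (\ref{eq:smith}).
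\end{proof}

\subsection{Comparison of poles}

As $H$ is defined over $\C$, the logarithmic derivative $\Xi=\gamma^{-1}\,d\gamma/dt$ lies in $\Lie H\otimes_\C C((t))$. The components $\Xi_1,\dots,\Xi_s$ have no pole at $t=0$. Modulo $\epsilon^N$, the operators $\gamma_0^{\pm1}$ have poles of order at most $N-1+\max|m_a|$. So the image of $\Xi_0$ in $\Lie(\cG/\cG_N)\otimes C((t))$ has a pole of order less than $N'$. By $(\dagger)$, the same is true of its image in $\Lie(\cG/\cG_{N'+1})\otimes C((t))$.

Conjugation by $g_2$ preserves the order of the pole. With dots denoting $d/dt$,
\[
g_2\Xi_0g_2^{-1}=\tau^{-1}(g_1^{-1}\dot g_1)\tau+\tau^{-1}\dot\tau+\dot g_2g_2^{-1}.
\]
Write $g_1^{-1}\dot g_1=B+b\,\epsilon\partial_\epsilon$, where $B$ is a matrix without pole and $b\in C[[t]]$. Conjugation by $\tau$ does not change the diagonal of $B$. So, up to terms without pole, the $a$-th diagonal entry of the matrix part of $g_2\Xi_0g_2^{-1}$ is
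\[
m_a\,\frac{1+b\epsilon}{t+\epsilon}.
\]
Subtract the last diagonal entry from the first and take the coefficient of $\epsilon^{N'}$. This is a linear form on $\Lie(\cG/\cG_{N'+1})$. Up to terms without pole, its value is
\[
(-1)^{N'}(m_1-m_n)(1-bt)\,t^{-N'-1}.
\]
Since $m_1\ne m_n$, it has a pole of order $N'+1$. This contradiction proves $(*)$, and with it Proposition \ref{prop:wild}.\qed

\section{First order equations when $|q|=1$}\label{sec:circle}

In this section $|q|=1$, and we treat case (b) of Corollary \ref{cor:dich}. We fix $c\in\C^\times$ and write $\delta=z\,d/dz$, which commutes with all dilations.

\begin{prop}\label{prop:circle}
If $f\in F\setminus S^+$ and $(\phi-c)f\in S^+$, then $\{f\}$ is expansive.
\end{prop}

Here there may be no poles to work with. We replace the divisor by a function built from the action of the adelic Heisenberg group on theta functions, for which see \cite{Mu}.

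\subsection{A substitute for the divisor}

The field $k$ is imaginary quadratic, and $\fp\ne\bar\fp$ because $q\bar q=1$. Choose a set $\Pi\ni\fp$ consisting of one prime from each pair $\fl\ne\bar\fl$. Let $V_1$ and $V_2$ be the subgroups of $\widehat V$ supported on $\Pi$ and on $\bar\Pi$.

Let $r>0$. The form $\langle\omega,\omega'\rangle=\kappa\pi^{-1}\operatorname{Im}(\bar\omega\omega')$ on $V$ is $\Q$-valued and non-degenerate, and a direct computation gives
\[
W^r_\omega W^r_{\omega'}=e^{\pi ir\langle\omega,\omega'\rangle}W^r_{\omega+\omega'}.
\]
Hence for $v\in\Theta_r$ the map $\omega\mapsto W_\omega^rv$ extends to a locally constant map $x\mapsto W_xv$ on $\widehat V$. Since $\langle\lambda\omega,\omega'\rangle=\langle\omega,\bar\lambda\omega'\rangle$, the subgroups $V_1$ and $V_2$ are isotropic. So each of them acts on $\Theta_r$, with open stabilizers. The commutator of the two actions identifies $V_1$ with the Pontryagin dual of $V_2$.

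On $M_r$, the derivation $\delta$ raises the degree in $\xi$ by one and multiplies the leading coefficient by $rz$. Therefore
\[
\C[\delta]\otimes\C[z^{\pm1}]\otimes\Theta_r\longrightarrow M_r,\qquad L\otimes a\otimes v\mapsto L(av),
\]
is an isomorphism. Let $W_x$ act on $M_r$ through the last factor. Let $Q_r$ be the space of $V_2$-coinvariants of $M_r$; it is a \emph{free} $\C[\delta]$-module. For $b\in M_r$ and $x\in V_1$, let $\hat b(x)\in Q_r$ be the class of $W_xb$. For $\mu\in k^\times$ we have $W_x[\mu]=[\mu]W_{\mu x}$, so
\begin{equation}\label{eq:equiv}
\widehat{L[\mu]b}\,(x)=L[\mu]\,\hat b(\mu x)\qquad(L\in\C[\delta]).
\end{equation}
The next lemma is a form of the Stone--von Neumann theorem.

\begin{lem}\label{lem:SvN}
The map $b\mapsto\hat b$ is a bijection from $M_r$ onto the space of locally constant, compactly supported functions $V_1\to Q_r$.
\end{lem}

\begin{proof}
For a compact open subgroup $U\subset V_2$, let $e_U$ be the average over $U$, and let $U^\perp\subset V_1$ be its annihilator. A vector has class $0$ in $Q_r$ if and only if some $e_U$ kills it. The characters of $U$ correspond to the cosets of $U^\perp$. If $\chi$ corresponds to $x+U^\perp$ and $b_\chi$ is the $\chi$-component of $b$, then $e_UW_xb=W_xb_\chi$. Thus $\widehat{b_\chi}$ is the product of $\hat b$ with the characteristic function of $x+U^\perp$.

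Taking for $U$ a group that fixes $b$, we see that $\hat b$ is supported in the compact set $U^\perp$. Every element of $Q_r$ is the value at a prescribed point of some $\hat b$, which we can cut off to any small neighbourhood of that point. This gives surjectivity.

Finally let $\hat b=0$, and let $U$ fix $b$. The finitely many vectors $W_xb$ with $x\in U^\perp$ are killed by a common $e_{U'}$ with $U'\supset U$. The other $W_xb$ are already killed by $e_U$. So all the components of $b$ under $U'$ vanish.
\end{proof}

For $x\in V_1$ with $x_\fp\ne0$, the sum
\[
d_b(x)=\sum_{\nu\ge1}c^{\nu-1}\phi^{-\nu}\,\hat b(q^{-\nu}x)
\]
is finite, and $\phi\,d_b(qx)-c\,d_b(x)=\hat b(x)$. Formula (\ref{eq:equiv}) holds for $d_b$ in place of $\hat b$. Define neighbours in $V_1$ by means of an $\cO$-stable lattice $\Lambda$ such that $\hat b$ is invariant under $\Lambda_\fp$. For neighbours,
\begin{equation}\label{eq:dd}
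\phi\bigl(d_b(qx)-d_b(qx')\bigr)=c\,\bigl(d_b(x)-d_b(x')\bigr).
\end{equation}

\begin{lem}\label{lem:cob}
We have $b\in(\phi-c)M_r$ if and only if $d_b(x)=d_b(x')$ for all neighbours. In particular, if $Lb\in(\phi-c)M_r$ for some $0\ne L\in\C[\delta]$, then $b\in(\phi-c)M_r$.
\end{lem}

\begin{proof}
If $b=(\phi-c)g$, the sum telescopes and $d_b=\hat g$. So $d_b(q^jx)=d_b(q^jx')$ for large $j$, and by (\ref{eq:dd}) also for $j=0$. Conversely, if $d_b$ agrees at all neighbours, Step 1 in the proof of Proposition \ref{prop:per} extends it to a locally constant function of compact support on $V_1$. By Lemma \ref{lem:SvN} this function is some $\hat g$, and $b=(\phi-c)g$. The last assertion holds because $L$ is injective on $Q_r$.
\end{proof}

\subsection{From algebraic to linear relations}

The first lemma is a variant of the Ostrowski--Kolchin theorem; compare \cite[Prop.~3.1]{H-S}.

\begin{lem}\label{lem:ost}
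Let $\C\subset E\subset F$ be a $\phi$-stable field, and let $f_i\in F$ satisfy $b_i=(\phi-c)f_i\in E$. If the $f_i$ are algebraically dependent over $E$, then a non-trivial $\C$-linear combination of the $b_i$ lies in $(\phi-c)E$.
\end{lem}

\begin{proof}
Pass to a minimal dependent subfamily. Its ideal of relations is generated by one polynomial $\mathcal P=\mathcal P_e+\mathcal P_{e-1}+\cdots$, with $\mathcal P_j$ homogeneous of degree $j$. Normalize one coefficient of $\mathcal P_e$ to be $1$. Applying $\phi$ to the coefficients and substituting $cY_i+b_i$ for the variables $Y_i$ yields another relation, which must be $c^e\mathcal P$. In degree $e$ this says that $\mathcal P_e$ has constant coefficients. In degree $e-1$ it says that
\[
\sum_ib_i\,\partial\mathcal P_e/\partial Y_i=-(\phi-c)\mathcal P_{e-1},
\]
with $\phi$ acting on coefficients. Now take the coefficient of a monomial that occurs in some $\partial\mathcal P_e/\partial Y_i$.
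\end{proof}

Let $\mathbb E\subset\cD$ be the field generated by all the $[\lambda]S_q$, $\lambda\in\C^\times$.

\begin{lem}\label{lem:proj}
Let $v=v_*+\sum_j[\mu_j]v_j$, where $v_*\in\C[z^{\pm1}]$, $\mu_j\in\C^\times$ and $v_j\in M_{r_j}$. Let $r>0$, and let $v'\in M_r$ be the sum of the terms with $\mu_j\in k$ and $|\mu_j|^2r_j=r$. If $v\in(\phi-c)\mathbb E$, then $v'\in(\phi-c)M_r$.
\end{lem}

\begin{proof}
Let $v=(\phi-c)g$. Let $\KK$ be as in \S\ref{sub:KK}. Let $\mathbb S_0$ be the ring generated over $\KK$ by $z^{\pm1}$ and the $[\mu_j]\xi$, and let $\mathbb S$ be generated over $\mathbb S_0$ by the $[\mu_j]\Theta_{\pm r_j}$. By adding zero terms to $v$, we may assume that $g\in\Quot(\mathbb S)$ and that $(1,r)$ is among the pairs $(\mu_j,r_j)$. Choose a generator $\vartheta_\rho$ of each $\Theta_\rho$.

Since $\bar q=q^{-1}$, the matrices
\[
(z),\qquad\begin{pmatrix}z^{-1}&[\mu_j]\xi\\0&1\end{pmatrix},\qquad([\mu_j]\vartheta_{r_j})
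\]
are invertible solution matrices of systems over $\KK$. By (PV3), $\mathbb S$ is $\phi$-simple. The ideal of denominators of $g$ is $\phi$-stable, so $g\in\mathbb S$. (This argument appears in \cite{dS3}, where it is credited to Hardouin.)

The ring $\mathbb S$ is the sum of the modules $\chi\mathbb S_0$, where $\chi$ runs over the Laurent monomials in the $[\mu_j]\vartheta_{r_j}$. Each $\chi\mathbb S_0$ is a union of finite-dimensional difference modules over $\KK$, with composition factors of the form $\KK z^m\chi$. Two isomorphic rank one difference modules inside $F$ are equal, because $F^\phi=\C$. Hence $\mathbb S$ is the \emph{direct} sum of the $\chi\mathbb S_0$, with $\chi$ taken modulo $\KK^\times z^\Z$.

We determine which terms of $v$ lie in the summand $\vartheta_r\mathbb S_0$. Let $\mu$ be one of the $\mu_j$, let $\rho\in\Q$, and suppose that $[\mu]\vartheta_\rho=az^m\vartheta_r$ with $a\in\KK^\times$. Regard $a$ as a function on $\C^{d+1}$, and put $\psi=\vartheta_\rho(l_\mu)/(a\,\vartheta_r(z_0))$. The abelian function $\psi(q\mathbf z)/\psi(\mathbf z)$ equals $q^m$ on a Zariski dense line, hence everywhere. So for $\mathbf e\in k^{d+1}$ outside a proper algebraic subset, $\psi(z\mathbf e)$ is a non-zero multiple of $z^m$. It also lies in $\Theta_{\rho'}$, where $\rho'=\rho|l_\mu(\mathbf e)|^2-r|e_0|^2$. This forces $\rho'=0$. By density $\rho|l_\mu|^2=r|z_0|^2$, so $\mu\in k$ and $|\mu|^2\rho=r$. In particular $\rho\ne0$, so $v_*$ lies in a different summand.

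Projecting, we get $v'=(\phi-c)g'$ with $g'\in\vartheta_r\mathbb S_0$. When all the $\mu_j$ equal $1$ we have $\vartheta_r\mathbb S_0=M_r$, so we have shown in particular that
\[
M_r\cap(\phi-c)E_q=(\phi-c)M_r .
\]
In general $g'\in\cD$, so the $\delta^mg'$ are algebraically dependent over $E_q$. Lemma \ref{lem:ost} gives $0\neq L\in\C[\delta]$ with $Lv'\in M_r\cap(\phi-c)E_q$. We conclude by Lemma \ref{lem:cob}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:circle}}

Write $b=(\phi-c)f=b_0+\sum_{\rho>0}b_\rho$, with $b_0\in\C[z^{\pm1}]$ and $b_\rho\in M_\rho$. Suppose that each $b_\rho$ were of the form $(\phi-c)g_\rho$ with $g_\rho\in M_\rho$. Then $\phi-c$ would map $f-\sum g_\rho$ to $b_0$, so this series would be a Laurent polynomial, and $f$ would lie in $S^+$. We may thus fix $r>0$ with $b_r\notin(\phi-c)M_r$.

Choose one lattice $\Lambda$ that serves for all the $\hat b_\rho$. By Lemma \ref{lem:cob} there are neighbours $x,x'\in V_1$ with $d_{b_r}(x)\ne d_{b_r}(x')$. We now repeat the proof of Lemma \ref{lem:iso}, with the union of the supports of the $\hat b_\rho$ in the role of $Z$. As $d_{b_r}$ is locally constant, we may assume that $x_\fl=x'_\fl\notin\fl\Lambda'_\fl$ for all $\fl\in\Pi\setminus\{\fp\}$, where $\Lambda'$ is a small $\cO$-stable lattice.

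For $\mu\in k^\times$ put $\mathfrak a(\mu)=\prod_{\fl\in\Pi}\fl^{\ord_\fl\mu}$. Define $h$ by (\ref{eq:h}), with the norm of $\mathfrak a(\cdot)$ in place of $|\cdot|$, and extend it to $\C^\times$. Let $\Sigma$ be the set of $\mu\in k^\times$ such that
\[
\mu x\in Z\text{ or }\mu x'\in Z,\qquad\ord_\fp\mu<0,\qquad h(\mu)\le0,\qquad b_{r/|\mu|^2}\ne0 .
\]
For these $\mu$ the ideals $\mathfrak a(\mu)$ have a common denominator and bounded norm, and $|\mu|$ takes finitely many values. Since $\mathfrak a(\mu)$ and $|\mu|$ determine the ideal $\mu\cO$, the set $\Sigma$ is finite. The last paragraph of the proof of Lemma \ref{lem:iso}, with (\ref{eq:dd}) in place of (\ref{eq:m}), now shows the following. If $\mu\in k^\times\setminus\Sigma q^\Z$, $h(\mu)\le0$ and $\rho=r/|\mu|^2$, then
\begin{equation}\label{eq:iso2}
d_{b_\rho}(q^j\mu x)=d_{b_\rho}(q^j\mu x')\quad\text{for all large }j.
\end{equation}

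Let $\Phi$ be $\Sigma$-separated, and suppose that $\rk([\Phi]f)<|\Phi|$. Apply Lemma \ref{lem:ost} to the series $\delta^m[\lambda]f$. It gives $L_\lambda\in\C[\delta]$, not all zero, with $\sum_{\lambda\in\Phi}L_\lambda[\lambda]b\in(\phi-c)\mathbb E$. Discard the $\lambda$ with $L_\lambda=0$, and divide $\Phi$ by an element at which $h$ is maximal. Then $1\in\Phi$, $L_1\ne0$, and $h\le0$ on $\Phi$. By Lemma \ref{lem:proj},
\[
v'=\sum_{\mu\in\Phi\cap k}L_\mu[\mu]\,b_{r/|\mu|^2}=(\phi-c)g\qquad\text{with }g\in M_r .
\]
So $d_{v'}=\hat g$ takes the same value at $q^jx$ and $q^jx'$ for large $j$. By (\ref{eq:equiv}) and (\ref{eq:iso2}), so does the contribution of each $\mu\ne1$. Hence
\[
L_1\bigl(d_{b_r}(q^jx)-d_{b_r}(q^jx')\bigr)=0 .
\]
The difference in parentheses is non-zero by (\ref{eq:dd}), and $Q_r$ is free over $\C[\delta]$. This is a contradiction, and Lemma \ref{lem:sep} completes the proof.\qed

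\section{Proof of the main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:C}}

Replace $q$ by a power so that the PV ring of $A$ over $K$ is a domain, and apply Corollary \ref{cor:dich}. In case (a), use Proposition \ref{prop:wild}. In case (b), use Proposition \ref{prop:circle}; since $f\in E_q(u)$ and $E_q\subset\cD$, we have $\rk([\Phi]u)\ge\rk([\Phi]f)$.\qed

\subsection{Growth over $\Omega_q$}

Write $\Omega=\Omega_q$, and let $\mathcal B_N=\{0,\dots,N-1\}^d$.

\begin{lem}\label{lem:box}
Let $(u_a)_{a\in\Z^d}$ be subsets of $F$ with $\rk_L(u_a)$ bounded. Let $I\subset\Z^d$ be a finite set of lexicographically negative vectors. Suppose that each $u_a$ is differentially algebraic over $L$ and the sets $u_{a+i}$, $i\in I$. Then $\rk_L\bigl(\bigcup_{a\in\mathcal B_N}u_a\bigr)=o(N^d)$.
\end{lem}

\begin{proof}
By induction in the lexicographic order, the union is differentially algebraic over $L$ and those $u_a$, $a\in\mathcal B_N$, for which $a+I\not\subset\mathcal B_N$. There are $O(N^{d-1})$ such $a$, and none if $d=0$.
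\end{proof}

\begin{prop}\label{prop:omega}
If $u$ is expansive, then (\ref{eq:exp}) holds with $\rk_\Omega$ in place of $\rk$, and with the same $\eta$.
\end{prop}

\begin{proof}
Let $\rho=\rk_\Omega([\Phi]u)$. There are $g_1,\dots,g_r$ transversal to $q$, and a subset $v\subset[\Phi]u$ with $\rho$ elements, such that $[\Phi]u$ is differentially algebraic over $v\cup\{g_1,\dots,g_r\}$. Fix $\varepsilon>0$. We construct non-empty finite sets $\Phi_1,\dots,\Phi_r\subset\C^\times$, one after the other, such that
\begin{enumerate}
\item[(i)] the multiplication map $\Phi\times\Phi_1\times\dots\times\Phi_i\to\C^\times/q^\Z$ is injective;
\item[(ii)] $\rk([\Phi_i]g_i)\le\varepsilon|\Phi_i|$.
\end{enumerate}

Let $p_1,\dots,p_d$ be the multipliers attached to $g_i$, and write $p^a=\prod p_j^{a_j}$. The map $a\mapsto p^a$ embeds $\Z^d$ in $\C^\times/q^\Z$. So for a large integer $e$, no $p^{ea}$ with $a\ne0$ is congruent to a quotient of two elements of $\Phi\Phi_1\cdots\Phi_{i-1}$. Then $\Phi_i=\{p^{ea}\mid a\in\mathcal B_N\}$ satisfies (i) for every $N$.

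The family $([p^a]g_i)_a$ is differentially dependent. In a minimal dependent subfamily, the member of largest index is differentially algebraic over the others. By dilating this relation we see that Lemma \ref{lem:box} applies. Used for the box $\mathcal B_{eN}$, it gives (ii) when $N$ is large.

Put $\Psi=\Phi_1\cdots\Phi_r$. It is a union of $|\Psi|/|\Phi_i|$ translates of $\Phi_i$, so $\rk([\Psi]g_i)\le\varepsilon|\Psi|$. Therefore
\[
\eta\,|\Phi|\,|\Psi|\le\rk([\Psi\Phi]u)\le\rk([\Psi]v)+\sum_i\rk([\Psi]g_i)\le(\rho+r\varepsilon)|\Psi| .
\]
Letting $\varepsilon\to0$ gives $\rho\ge\eta|\Phi|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Choose a basis $y$ of $K+\sum_jK\phi^jf$ that consists of $y_1=1$, $y_2=f$, and some other series $\phi^jf$. By Theorem \ref{thm:C}, the set $u$ of its coordinates is expansive.

Let $\Gamma$ be the group generated by $q,\lambda_1,\dots,\lambda_s$. Let $\Gamma_0$ be the subgroup of elements that have a non-zero power in $q^\Z$. Then $\Gamma_0/q^\Z$ is finite and $\Gamma/\Gamma_0\simeq\Z^d$. By hypothesis the $\lambda_i$ have distinct images $a_i\in\Z^d$. For $a\in\Z^d$, let $u_a$ be the set of all $[\lambda]f$ with $\lambda\in\Gamma$ of image $a$. Since $f\in\cL_q$, we have $\rk_\Omega(u_a)\le n\,[\Gamma_0:q^\Z]$.

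Suppose that the $[\lambda_i]f$ are differentially dependent over $\Omega$. We may assume that this family is minimal dependent, and that $a_1$ is the lexicographically largest of the $a_i$. Then $[\lambda_1]f$ is differentially algebraic over $\Omega$ and the other members. Dilating by all the elements of $\Gamma$, we see that Lemma \ref{lem:box} applies, with $L=\Omega$ and $I=\{a_i-a_1\mid i\ge2\}$.

Let $\Phi\subset\Gamma$ be a set of representatives for $\mathcal B_N$. The lemma gives $\rk_\Omega([\Phi]u)=o(N^d)$, while Proposition \ref{prop:omega} gives $\rk_\Omega([\Phi]u)\ge\eta N^d$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:A}}

The equality $\cL_q\cap\Omega=S_q$ follows from Theorem \ref{thm:B} with $s=1$, because $S_q\subset\cL_q\cap\cD$.

The algebra $\cL_q$ is the directed union of the finite-dimensional $\phi$-stable $K$-subspaces $M\subset F$. So for linear disjointness it is enough to show that the space of relations
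\[
\mathcal V=\ker(\Omega\otimes_KM\to F)
\]
is defined over $E_q$. We may assume that $e=\dim_\Omega\mathcal V>0$. Let $w$ be the vector of Pl\"ucker coordinates of $\mathcal V$ in a $K$-basis of $\bigwedge^eM$. Its entries lie in $\Omega$. As $\mathcal V$ is $\phi$-stable, $\phi w=aBw$, where $a\in F^\times$ and $B$ is an invertible matrix over $K$.

Choose $a_0\in K^\times$ with the same leading term at $z=0$ as $a$. Since $q$ is not a root of unity, we can solve $\phi(b)/b=a/a_0$ in $1+z\C[[z]]$, one coefficient at a time. Then $\phi(w/b)=a_0B\,(w/b)$, so the coordinates of $w/b$ span a $\phi$-stable $K$-space. Choose a basis $y$ of this space among these coordinates.

The ratios $y_a/y_1$ lie in $\Omega$, so by Proposition \ref{prop:omega} they do not form an expansive set. By Theorem \ref{thm:C} they lie in $E_q$. Hence $w$ is proportional to a vector with entries in $E_q$, and $\mathcal V$ is defined over $E_q$.\qed

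\end{document}
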